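\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\bH}{{\mathcal{H}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\fC}{{\mathfrak{C}}}
\newcommand{\fI}{{\mathfrak{I}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fs}{{\mathfrak{s}}}
\newcommand{\ft}{{\mathfrak{t}}}
\newcommand{\fu}{{\mathfrak{u}}}
\newcommand{\inv}{\operatorname{inv}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Garnir relations and Kazhdan--Lusztig cells in type $B_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geck, Iancu and Pallikaros proved that each Dipper--James--Murphy Specht
module in type $B_n$ is isomorphic, by a unitriangular matrix, to a
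Kazhdan--Lusztig cell module in the ``asymptotic case''. We give a short
proof which needs no previous knowledge of cells, either in type $B_n$ or in
the symmetric group. It rests on choosing, for each non-standard bitableau,
a Garnir relation whose lower terms all have negative degree.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\bH_n$ be the two-parameter Iwahori--Hecke algebra of type $B_n$, and
let $\tilde{S}^\lambda$ be the Specht module which Dipper--James--Murphy
\cite{DJM} attach to a bipartition $\lambda$ of $n$.
Geck--Iancu--Pallikaros \cite[Theorem~3.6]{GIP} identified $\tilde{S}^\lambda$
with a left cell module in the ``asymptotic case''. Their argument draws on
the classification of the left cells by Bonnaf\'e--Iancu \cite{BI} and of
the two-sided cells by Bonnaf\'e \cite{BI2}, on the work of
McDonough--Pallikaros \cite{McPa} in type $A$, and on the comparison of
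two-sided ideals which Geck--Iancu \cite{GI} obtained in their study of
Lusztig's $a$-function. (See Geck \cite{Ge} for that comparison in type $A$.)

In Theorem~\ref{main}, we prove the same result without these tools, and
without the Robinson--Schensted correspondence or the induction of cells.
Apart from basic facts about $\bH_n$ and the definition of its
Kazhdan--Lusztig basis, we use only the standard basis theorems of \cite{DJM}
and the generic irreducibility of $\tilde{S}^\lambda$. The elements of the
cell are found in the course of the proof. The main point is a count of
inversions (Lemma~\ref{cut}): if two rows of a bitableau are cut at the right
place, then the lower terms of the resulting Garnir relation involve only
negative powers of the parameter. This forces the module of relations to be
spanned by Kazhdan--Lusztig basis elements. Section~\ref{sec:ex} contains
an example.

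Garnir relations for Hecke algebras are well known; see Murphy \cite{Mu} and,
for a general form with explicit coefficients, Fayers \cite{Fa}. The
relevance of degree bounds on straightening coefficients is seen in the
$W$-graph ideals of Howlett--Nguyen \cite{HN}. In type $A$, Nguyen \cite{Ng}
derives such bounds from the theory of cells; we go in the opposite
direction. Dai--Zhang \cite[\S 7]{DZ} use straightening to find the
kernel of a map from a Gelfand $W$-graph module onto a two-row Specht module.
Our count is similar in spirit to the estimates behind Zelevinsky's small
resolutions \cite{Ze}. Finally, Im \cite{Im} has a short proof of
unitriangularity inside parabolic modules, but the type $B$ modules
considered there are not those of \cite{DJM}.

\section{Kazhdan--Lusztig bases and bitableaux} \label{sec:kl}

This section fixes the notation and proves three lemmas, which are
independent of each other.

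\subsection{Bases and cells} $\mbox{}$

Let $W_n$ be the Coxeter group of type $B_n$ with generators
$t,s_1,\ldots,s_{n-1}$, where $ts_1$ has order $4$ and the $s_i=(i,i+1)$
generate the symmetric group $\fS_n$. We write $\ell$ for the length
function, $\ell_t(w)$ for the number of factors $t$ in a reduced expression
of $w$, and $\leq$ for the Bruhat--Chevalley order. The algebra $\bH_n$ over
$A=\Z[V^{\pm 1},v^{\pm 1}]$ has the usual basis $\{T_w\mid w\in W_n\}$, with
\[ (T_t-V)(T_t+V^{-1})=0,\qquad (T_{s_i}-v)(T_{s_i}+v^{-1})=0.\]
Let $H=\langle T_\sigma\mid\sigma\in\fS_n\rangle_A$. The bar involution is
the ring automorphism of $\bH_n$ given by $V\mapsto V^{-1}$,
$v\mapsto v^{-1}$, $T_w\mapsto T_{w^{-1}}^{-1}$.

We work in the ``asymptotic case'': $A_{<0}$ is the $\Z$-span of the
monomials $V^iv^j$ such that $i<0$, or $i=0$ and $j<0$. The Kazhdan--Lusztig
basis element $C_w$ is the unique bar-invariant element of
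$T_w+\sum_y A_{<0}T_y$. It involves only $T_y$ with $y\leq w$, and its
coefficients lie in $\Z[v^{-1}]$ if $w\in\fS_n$; see \cite{Lu83},
\cite[Chap.~5]{Lu03}.

Let $\fI_w$ be the smallest left ideal which contains $C_w$ and is spanned
by Kazhdan--Lusztig basis elements. Then $y\leq_{\cL}w$ means that
$C_y\in\fI_w$, and the left cells are the equivalence classes of this
pre-order. If $\fC$ is the left cell of $w$, the cell module $[\fC]_A$ is the
quotient of $\fI_w$ by the span of those $C_y\in\fI_w$ with $y\notin\fC$.
The classes $e_y$ of the $C_y$ ($y\in\fC$) form its standard basis.

For $h\in\bH_n$, we shall write
\[ h\approx T_w \qquad\mbox{if}\qquad
h\in T_w+\sum_{\ell(y)<\ell(w)}A_{<0}\,T_y.\]
The following is a form of the usual uniqueness argument for the $C_w$.

\begin{lem} \label{crit}
Let $\Omega\subseteq W_n$, and let $U\subseteq\bH_n$ be a bar-stable
$A$-submodule spanned by elements $h_y\approx T_y$ $(y\in\Omega)$. Then
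$U=\langle C_y\mid y\in\Omega\rangle_A$.
\end{lem}

\begin{proof}
Put $h_z=C_z$ for $z\notin\Omega$, and let $U'$ be the span of these
elements. The matrices expressing $\{h_w\}$ and $\{C_w\}$ in terms of
$\{T_w\}$ are unitriangular with respect to length, with off-diagonal
entries in $A_{<0}$. Such matrices form a group. Hence $\bH_n=U\oplus U'$
and, for $y\in\Omega$, the $U'$-component of $C_y$ is
$\sum_{z\notin\Omega}\alpha_zC_z$ with $\alpha_z\in A_{<0}$. As $U$ and $U'$
are bar-stable, each $\alpha_z$ is bar-invariant and therefore zero. So
$C_y\in U$ for all $y\in\Omega$. These elements span $U$ since $U\cap U'=0$.
\end{proof}

\subsection{The generator $t$ in the ``asymptotic case''} \label{subt}
$\mbox{}$

For $0\leq k\leq n$, let $\sigma_k$ be the longest element of $\fS_k$, and
let $D_k$ be the set of distinguished left coset representatives of
$\fS_k\times\fS_{n-k}$ in $\fS_n$. We have reduced expressions
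\[ t_i=s_{i-1}\cdots s_1ts_1\cdots s_{i-1},\qquad
a_k=t(s_1t)\cdots(s_{k-1}\cdots s_1t),\qquad a_0=1.\]
The $t_i$ are commuting involutions, and $t_1\cdots t_k=a_k\sigma_k$.
Lengths add in $a_k\sigma_k$ and in any product of distinct $t_i$.
Furthermore, $(\sigma,b)\mapsto\sigma a_kb^{-1}$ is a bijection from
$\fS_n\times D_k$ onto $\{w\mid\ell_t(w)=k\}$, and lengths add in this product
too. These are elementary facts about signed permutations; see
\cite[\S 4]{BI}. Set
\[ u_k=(T_{t_1}+V^{-1})\cdots(T_{t_k}+V^{-1}),\qquad u_0=1,\qquad u_{n+1}=0.\]
Being symmetric in the Jucys--Murphy elements $T_{t_1},\ldots,T_{t_k}$, the
element $u_k$ commutes with $T_{s_i}$ for all $i\neq k$; see
\cite[Lemma~2.4]{BI2}. By the quadratic relation for $T_t$, it follows that
\begin{equation} \label{eq:t}
T_t\,T_\sigma u_k=V\,T_\sigma u_k\qquad\mbox{for $k\geq 1$ and
$\sigma\in\fS_k$}.
\end{equation}
Parts (a) and (b) of the next lemma come from Bonnaf\'e
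\cite[Props.~2.3, 2.5 and Lemma~3.1]{BI2}, and (c) is a computation in the
style of \cite{DJM}. We include the proofs.

\begin{lem} \label{typeB}
Let $0\leq k\leq n$, $\sigma\in\fS_n$ and $b\in D_k$. Then:
\begin{itemize}
\item[(a)] $C_{a_k}=u_kT_{\sigma_k}^{-1}=T_{\sigma_k}^{-1}u_k$ and
$C_{\sigma a_k}=C_\sigma C_{a_k}$;
\item[(b)] $T_\sigma C_{a_k}T_{b^{-1}}\approx T_{\sigma a_kb^{-1}}$;
\item[(c)] $T_tHu_k\subseteq Hu_k+Hu_{k+1}H$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\zeta=T_{t_1}\cdots T_{t_k}=T_{a_k}T_{\sigma_k}$. Deleting the factors
$t$ from $a_k$ leaves a reduced expression of $\sigma_k$, so \eqref{eq:t}
gives $\zeta u_k=V^ku_kT_{\sigma_k}^2$. Hence
\[ \overline{u}_k=\prod_{i=1}^k(T_{t_i}^{-1}+V)=V^k\zeta^{-1}u_k=
u_kT_{\sigma_k}^{-2},\]
and $c:=u_kT_{\sigma_k}^{-1}$ is bar-invariant. The $\Z[v^{\pm1}]$-module
$\cE=\sum_wV^{-1}\Z[V^{-1},v^{\pm1}]\,T_w$ lies in $\sum_wA_{<0}T_w$ and is
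stable under left and right multiplication by all $T_{s_i}^{\pm1}$.
Expanding $u_k$, we find $c\in T_{a_k}+\cE$, and so
\[ C_\sigma c\in C_\sigma T_{a_k}+\cE,\qquad
T_\sigma c\,T_{b^{-1}}\in T_{\sigma a_kb^{-1}}+\cE.\]
The first formula shows that $C_\sigma c=C_{\sigma a_k}$, proving (a). The
second gives (b), where the condition on lengths holds because
$c=C_{a_k}\approx T_{a_k}$.

(c) The algebra $H$ is spanned by the products $T_\tau T_{s_1\cdots s_j}$
with $0\leq j<n$ and $\tau\in\langle s_2,\ldots,s_{n-1}\rangle$. Since
$T_\tau$ commutes with $T_t$, we need only consider
$T_tT_{s_1\cdots s_j}u_k$. If $j<k$, use \eqref{eq:t}. If $j\geq k$, then
$T_{s_{k+1}\cdots s_j}$ commutes with $u_k$, and the assertion follows from
\[ T_tT_{s_1\cdots s_j}u_k
=T_{s_k\cdots s_1}^{-1}T_{t_{k+1}}u_kT_{s_{k+1}\cdots s_j}
=T_{s_k\cdots s_1}^{-1}(u_{k+1}-V^{-1}u_k)T_{s_{k+1}\cdots s_j}.\qedhere\]
\end{proof}

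\subsection{Cutting a bitableau} $\mbox{}$

Let $\lambda=(\lambda_1|\lambda_2)$ be a bipartition of $n$ or, more
generally, a pair of compositions (zero parts allowed) of total size $n$.
Reading the rows of a $\lambda$-bitableau $\ft$ in order, beginning with the
first component, gives the one-line notation of a permutation
$d(\ft)\in\fS_n$. Let $\bT^r(\lambda)$ be the set of row-standard
$\lambda$-bitableaux. The $d(\ft)$ with $\ft\in\bT^r(\lambda)$ are the
distinguished left coset representatives of the Young subgroup
$\fS_\lambda$. If $\sigma_\lambda$ is the longest element of that subgroup,
then (see \cite[Cor.~12.2]{Lu03})
\begin{equation} \label{eq:long}
C_{\sigma_\lambda}=\sum_{\tau\in\fS_\lambda}
v^{\ell(\tau)-\ell(\sigma_\lambda)}T_\tau,\qquad
T_\tau C_{\sigma_\lambda}=v^{\ell(\tau)}C_{\sigma_\lambda}\quad
(\tau\in\fS_\lambda).
\end{equation}
For a bipartition $\lambda$, let $\bT(\lambda)$ be the set of standard
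$\lambda$-bitableaux. For finite sets of integers $P,Q$, let $\inv(P,Q)$ be
the number of pairs $(p,q)\in P\times Q$ with $p>q$.

\begin{lem} \label{cut}
Let $\lambda$ be a bipartition and
$\ft\in\bT^r(\lambda)\setminus\bT(\lambda)$. Then some component of $\ft$ has
two consecutive rows, $R\sqcup Y$ above $X\sqcup Z$, with the following
properties.
\begin{itemize}
\item[(a)] Every element of $R\cup X$ is smaller than every element of
$Y\cup Z$, and $|X|>|R|$.
\item[(b)] If $X',Y'$ arise from $X,Y$ by exchanging $j$ elements of $X$
with $j$ elements of $Y$, then
\[ \delta(X',Y'):=\inv(R,Y')+\inv(X',Z)-\inv(X',Y')\leq -j.\]
\end{itemize}
\end{lem}

\begin{proof}
Choose an entry $q$ which is smaller than the entry directly above it. Let
$Q$ be the row of $q$ and $P$ the row above. The function
\[ f(i)=|Q\cap[1,i]|-|P\cap[1,i]|\qquad(0\leq i\leq n)\]
is positive at $q$. Let $p$ be a point where $f$ is {\em maximal}, and cut
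both rows there:
\[ R=P\cap[1,p],\quad Y=P\setminus R,\qquad X=Q\cap[1,p],\quad
Z=Q\setminus X.\]
Then (a) holds. For $x\in X$ and $y\in Y$, the inequalities $f(x)\leq f(p)$
and $f(y-1)\leq f(p)$ say that
\[ \inv(R,\{x\})\leq\inv(X,\{x\}),\qquad\inv(\{y\},Z)\leq\inv(\{y\},Y).\]
Sum these over the exchanged subsets $X_0\subseteq X$ and $Y_0\subseteq Y$.
Using (a), we get
\begin{align*}
\inv(R,Y')&=\inv(R,X_0)\leq\inv(X\setminus X_0,X_0)+\tbinom{j}{2},\\
\inv(X',Z)&=\inv(Y_0,Z)\leq\inv(Y_0,Y\setminus Y_0)+\tbinom{j}{2}.
\end{align*}
On the other hand, $\inv(X',Y')=\inv(X\setminus X_0,X_0)+
\inv(Y_0,Y\setminus Y_0)+j^2$. Hence
$\delta(X',Y')\leq 2\binom{j}{2}-j^2=-j$.
\end{proof}

\section{Specht modules and their relations} \label{sec:specht}

For a pair of compositions $\mu$ of total size $n$, with $k=|\mu_1|$, set
\begin{equation} \label{eq:x}
x_\mu:=u_kC_{\sigma_\mu}=C_{\sigma_\mu}u_k=C_{\sigma_\mu a_k}T_{\sigma_k};
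\end{equation}
the last equality is Lemma~\ref{typeB}(a). For a bipartition, this is the
element of \cite[4.1]{DJM} up to a monomial factor, which affects neither the
modules nor the matrix considered below. Recall the dominance order on
bipartitions: $\mu\trianglelefteq\lambda$ if, for every $i$, the first $i$
parts of $\mu_1$ have sum at most that of the first $i$ parts of $\lambda_1$,
and the same holds for $\mu_2$ and $\lambda_2$ after adding $|\mu_1|$ and
$|\lambda_1|$ to the respective sums. We need the following facts, none of
which involves Kazhdan--Lusztig theory.

\begin{itemize}
\item[(S1)] The elements $T_{d(\fs)}x_\mu T_{d(\ft)^{-1}}$, for bipartitions
$\mu$ of $n$ and $\fs,\ft\in\bT(\mu)$, form a basis of $\bH_n$. Those with
$\mu\trianglerighteq\lambda$ span a two-sided ideal $N^\lambda$, and those
with $\mu\triangleright\lambda$ span a two-sided ideal $\hat{N}^\lambda$; see
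\cite[\S 4]{DJM}, in particular Cor.~4.13.
\item[(S2)] The {\em Specht module}
$\tilde{S}^\lambda=\bH_nx_\lambda/(\bH_nx_\lambda\cap\hat{N}^\lambda)$ has an
$A$-basis given by the classes $x_\ft$ of the elements $T_{d(\ft)}x_\lambda$,
$\ft\in\bT(\lambda)$; see \cite[Theorem~4.20]{DJM}.
\item[(S3)] $\tilde{S}^\lambda$ becomes irreducible over the field of
fractions $K$ of $A$. (The basis in (S1) is cellular and $K\otimes_A\bH_n$ is
semisimple; see \cite[Theorem~3.8]{GrLe}.)
\end{itemize}

From now on, fix a bipartition $\lambda$ of $n$ and let $l=|\lambda_1|$. For
$\ft\in\bT^r(\lambda)$, put
\[ w_\lambda=\sigma_\lambda a_l,\qquad w_\ft=d(\ft)w_\lambda,\qquad
m_\ft=T_{d(\ft)}C_{w_\lambda}=T_{d(\ft)}C_{\sigma_\lambda}C_{a_l}.\]
By \eqref{eq:long}, $T_{d(\ft)}C_{\sigma_\lambda}$ equals
$T_{d(\ft)\sigma_\lambda}$ plus Bruhat-lower terms with coefficients in
$v^{-1}\Z[v^{-1}]$. Rewriting this in the Kazhdan--Lusztig basis of $H$ and
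multiplying by $C_{a_l}$, we obtain
\begin{equation} \label{eq:m}
m_\ft\in C_{w_\ft}+\sum_{\sigma<d(\ft)\sigma_\lambda}
v^{-1}\Z[v^{-1}]\,C_{\sigma a_l};\qquad\mbox{in particular,
$m_\ft\approx T_{w_\ft}$}.
\end{equation}

Let $N$ be the two-sided ideal generated by the $x_\mu$ for all bipartitions
$\mu\not\trianglelefteq\lambda$. By \eqref{eq:x}, it has bar-invariant
generators, so {\em $N$ is bar-stable}. By (S1), it is spanned by the basis
elements belonging to these $\mu$, whence $N\cap N^\lambda=\hat{N}^\lambda$.
As $\bH_nx_\lambda\subseteq N^\lambda$, we have
$\tilde{S}^\lambda\cong(\bH_nx_\lambda+N)/N$. Right multiplication by
$T_{\sigma_l}^{-1}$ now gives an isomorphism of $\bH_n$-modules
\begin{equation} \label{eq:iso}
\tilde{S}^\lambda\stackrel{\sim}{\longrightarrow}(\bH_nC_{w_\lambda}+N)/N,
\qquad x_\ft\mapsto m_\ft+N\quad(\ft\in\bT(\lambda)).
\end{equation}

Here is the Garnir relation belonging to the cut in Lemma~\ref{cut}.

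\begin{lem} \label{garnir}
For each $\ft\in\bT^r(\lambda)\setminus\bT(\lambda)$, the ideal $N$ contains
an element
\[ r_\ft\in m_\ft+\sum_{\fs}v^{-1}\Z[v^{-1}]\,m_\fs,\]
where $\fs$ runs over the elements of $\bT^r(\lambda)$ with
$\ell(d(\fs))<\ell(d(\ft))$. In particular, $r_\ft\approx T_{w_\ft}$.
\end{lem}

\begin{proof}
Take $R,X,Y,Z$ as in Lemma~\ref{cut}. Replace the two rows in question by the
three increasing rows $R$, $X\cup Y$, $Z$. This gives a row-standard
bitableau $\fu$, whose shape $\mu$ satisfies $|\mu_1|=l$.

We claim that $x_\mu\in N$. Let $\mu^+$ be the bipartition obtained by
sorting each component of $\mu$. Suppose that $R\cup Y$ is the $i$-th row of
its component of $\ft$. Since $|X\cup Y|>|R\cup Y|$, the first $i$ parts of
that component have a larger sum in $\mu^+$ than in $\lambda$. So
$x_{\mu^+}\in N$. Let $\rho\in\fS_l\times\fS_{n-l}$ move the blocks of $\mu$
onto those of $\mu^+$, keeping the order inside each block. Then $T_\rho$
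commutes with $u_l$, and $T_\rho T_{s_j}=T_{\rho s_j}=T_{s_{\rho(j)}}T_\rho$
for $s_j\in\fS_\mu$. Hence $x_\mu=T_\rho^{-1}x_{\mu^+}T_\rho\in N$, as claimed.

Write $\fS_\lambda\cap\fS_\mu=\fS_\nu$; thus, $\nu$ has parts
$|R|,|Y|,|X|,|Z|$ in place of our two rows. Let
$\gamma=\sum_\pi v^{\ell(\pi)}T_\pi$, where $\pi$ runs over the distinguished
left coset representatives of $\fS_\nu$ in $\fS_\mu$. By \eqref{eq:long}, we
have $\gamma x_\nu\in Ax_\mu$ and $x_\lambda\in x_\nu H$. So
$\gamma x_\lambda\in N$, and by \eqref{eq:x} we have
\[ r_\ft:=v^{-|X||Y|}\,T_{d(\fu)}\,\gamma\,C_{w_\lambda}\in N.\]

It remains to expand this element. We have $T_{d(\fu)}T_\pi=T_{d(\fu)\pi}$.
In place of our two rows, the one-line notation of $d(\fu)\pi$ has four
increasing segments $R,Y',X',Z$, and each pair $(X',Y')$ of
Lemma~\ref{cut}(b) occurs for exactly one $\pi$. Let
$\fs(X',Y')\in\bT^r(\lambda)$ have rows $R\cup Y'$ and $X'\cup Z$ there, and
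agree with $\ft$ elsewhere. Then $d(\fu)\pi=d(\fs(X',Y'))\tau$ with
$\tau\in\fS_\lambda$, and
\[ \ell(\pi)=|X||Y|-\inv(X',Y'),\qquad\ell(\tau)=\inv(R,Y')+\inv(X',Z).\]
Since $T_\tau C_{w_\lambda}=v^{\ell(\tau)}C_{w_\lambda}$, this yields
\[ r_\ft=\sum_{(X',Y')}v^{\delta(X',Y')}\,m_{\fs(X',Y')}.\]
The pair $(X,Y)$ contributes $m_\ft$. For any other pair, the exponent is
negative by Lemma~\ref{cut}(b). Moreover, $d(\fs(X',Y'))$ is then obtained
from $d(\ft)$ by swapping entries of $Y$ with smaller entries further to the
right and sorting the rows, so it is shorter than $d(\ft)$.
\end{proof}

\begin{prop} \label{ideals}
Let $J=\sum_{k>l}Hu_kH$ and $I=HC_{w_\lambda}+J$. Then $I$ is a left ideal of
$\bH_n$ and $J\subseteq N$. Furthermore,
\begin{align*}
I&=\langle C_y\mid\ell_t(y)>l,\mbox{ or }y=w_\ft\mbox{ with }
\ft\in\bT^r(\lambda)\rangle_A,\tag{a}\\
I\cap N&=\langle C_y\mid\ell_t(y)>l,\mbox{ or }y=w_\ft\mbox{ with }
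\ft\in\bT^r(\lambda)\setminus\bT(\lambda)\rangle_A.\tag{b}
\end{align*}
\end{prop}

\begin{proof}
Since $C_{w_\lambda}\in u_lH$, Lemma~\ref{typeB}(c) gives $T_tI\subseteq I$,
so $I$ is a left ideal. For $k>l$, we have $u_k=x_\mu$ with
$\mu=(1^k|1^{n-k})\not\trianglelefteq\lambda$. So $J\subseteq N$.

(a) We have $Hu_k=HC_{a_k}$ by Lemma~\ref{typeB}(a), so $I$ is bar-stable.
As $u_k$ commutes with $T_\tau$ for $\tau\in\fS_k\times\fS_{n-k}$, the module
$Hu_kH$ is spanned by the elements in Lemma~\ref{typeB}(b). Also,
$HC_{w_\lambda}$ is spanned by the $m_\ft\approx T_{w_\ft}$. Now apply
Lemma~\ref{crit}.

(b) Let $U\subseteq I\cap N$ be the $A$-span of $J$ and all the $r_\ft$. By
Lemma~\ref{garnir} and induction on length,
$I=U+\langle m_\ft\mid\ft\in\bT(\lambda)\rangle_A$. These $m_\ft$ are linearly
independent modulo $N$, by (S2) and \eqref{eq:iso}. Hence $U=I\cap N$. In
particular, $U$ is bar-stable, and Lemma~\ref{crit} applies once more.
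\end{proof}

We can now prove \cite[Theorem~3.6]{GIP}, together with the existence of the
homomorphism and the list of elements of the cell which enter into its
statement.

\begin{thm}[Geck--Iancu--Pallikaros] \label{main}
The left cell of $W_n$ containing $\sigma_\lambda a_l$ is
$\fC_\lambda=\{d(\ft)\sigma_\lambda a_l\mid\ft\in\bT(\lambda)\}$. There is a
unique $\bH_n$-module homomorphism
$\varphi_\lambda\colon\tilde{S}^\lambda\rightarrow[\fC_\lambda]_A$ taking the
class of $x_\lambda$ to $e_{\sigma_\lambda a_l}$, and it is an isomorphism.
If we write
\[ \varphi_\lambda(x_\ft)=\sum_{\fs\in\bT(\lambda)}g_{\fs,\ft}\,
e_{d(\fs)\sigma_\lambda a_l}\qquad(\ft\in\bT(\lambda)),\]
then $g_{\ft,\ft}=1$, $g_{\fs,\ft}=0$ unless $d(\fs)\leq d(\ft)$, and
$g_{\fs,\ft}\in v^{-1}\Z[v^{-1}]$ for $\fs\neq\ft$.
\end{thm}

\begin{proof}
Let $\fC=\{w_\ft\mid\ft\in\bT(\lambda)\}$ and $\hat{I}=I\cap N$; note that
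$w_\lambda\in\fC$. By Proposition~\ref{ideals}, the left ideals $I$ and
$\hat{I}$ are spanned by Kazhdan--Lusztig basis elements, and the classes of
the $C_y$ ($y\in\fC$) form a basis of $I/\hat{I}$. Since
$I+N=\bH_nC_{w_\lambda}+N$, we may view \eqref{eq:iso} as an isomorphism
\[ \tilde{S}^\lambda\stackrel{\sim}{\longrightarrow}I/\hat{I},\qquad
x_\ft\mapsto m_\ft+\hat{I}.\]

Let $y\in\fC$. Then $\fI_y\subseteq I$, and the image of $\fI_y$ in
$I/\hat{I}$ is a non-zero submodule, spanned by the classes of those $C_z$
with $z\in\fC$ and $z\leq_{\cL}y$. By (S3), it has full rank. So
$z\leq_{\cL}y$ for all $y,z\in\fC$. Conversely, let $z$ lie in the left cell
of $w_\lambda$. Then $C_z\in I$, and $C_z\notin\hat{I}$ because otherwise
$C_{w_\lambda}\in\fI_z\subseteq\hat{I}$. So $z\in\fC$.

Thus, $\fC$ is the left cell of $w_\lambda$, and the inclusion
$\fI_{w_\lambda}\subseteq I$ identifies $[\fC]_A$ with $I/\hat{I}$ and $e_y$
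with $C_y+\hat{I}$. This gives the isomorphism $\varphi_\lambda$, which is
unique because the class of $x_\lambda$ generates $\tilde{S}^\lambda$.

Finally, $g_{\fs,\ft}$ is the coefficient of $C_{w_\fs}$ in $m_\ft$, so the
last three assertions can be read off from \eqref{eq:m}. Here we use that
$d(\fs)\sigma_\lambda\leq d(\ft)\sigma_\lambda$ implies $d(\fs)\leq d(\ft)$;
see \cite[9.10(f)]{Lu03}.
\end{proof}

\begin{rem}
As $\varphi_\lambda$ is an isomorphism over $A$, it remains one under every
specialisation of the parameters. As in \cite[Remark~3.7]{GIP}, one may also
compose it with Geck's isomorphisms between the left cell modules belonging
to one two-sided cell. That is a separate result, which we have neither used
nor reproved.
\end{rem}

\section{Example} \label{sec:ex}

Let $n=4$ and $\lambda=(\varnothing|(2,2))$, so that $w_\lambda=s_1s_3$. We
label a row-standard bitableau by its upper row; the standard ones are $12$
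and $13$. Cutting at the first maximum of $f$, we obtain
\begin{align*}
r_{14}&=m_{14}+v^{-1}m_{13}+v^{-2}m_{12},\\
r_{23}&=m_{23}+v^{-1}m_{13}+v^{-2}m_{12},\\
r_{24}&=m_{24}+v^{-1}m_{14}+v^{-1}m_{12},\\
r_{34}&=m_{34}+v^{-1}m_{24}+v^{-2}(m_{14}+m_{23})+v^{-3}m_{13}+v^{-4}m_{12}.
\end{align*}
The cell is $\{s_1s_3,\,s_2s_1s_3\}$, and
$\varphi_\lambda(x_{13})=e_{s_2s_1s_3}-v^{-1}e_{s_1s_3}$.

The position of the cut matters. For the bitableau $34$, the customary Garnir
relation at the first column uses $X=\{1\}$ and $Y=\{3,4\}$, and it reads
$m_{34}+m_{14}+v^{-1}m_{13}\in N$. The coefficient of $m_{14}$ is not in
$A_{<0}$, so this relation could not be used in Lemma~\ref{crit}.

\end{document}
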